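\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\allowdisplaybreaks

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On Strategyproofness and Weighted Envy-Freeness for Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strategyproofness and Weighted Envy-Freeness}
\institute{}
\maketitle

\begin{abstract}
We study how much fairness a strategyproof rule can offer when it divides $m$ indivisible goods among $n$ agents with possibly unequal entitlements.
For binary valuations, strategyproofness is known to be compatible with weak weighted envy-freeness up to one good.
For arbitrary additive valuations, we give a randomized rule that is strategyproof in expectation and whose every outcome is weakly weighted envy-free up to $O(\log n\log m)$ goods.
The best previous bound was $O(\sqrt{n})$, and it required equal entitlements.
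We also show that one good is unattainable in general: for two agents, it can be attained exactly when one entitlement is an integer multiple of the other.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When an estate is divided among heirs, or equipment among departments, the preferences of the recipients are usually known only to the recipients themselves.
A rule for such \emph{fair division} problems therefore has two tasks.
It should return a fair allocation, and it should be \emph{strategyproof}, so that nobody gains by misreporting.

The first task is well understood for indivisible goods and additive valuations.
The maximum Nash welfare rule is Pareto-optimal and \emph{envy-free up to one good (EF1)} \cite{caragiannis2019unreasonable}.
If the agents have \emph{weights} that describe their entitlements, the \emph{maximum weighted Nash welfare (MWNW)} rule satisfies a generalization of EF1 called \emph{weak weighted envy-freeness up to one good (WWEF1)} \cite{chakraborty2021weighted}.
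When valuations are \emph{binary}, the second task comes at no extra cost.
This was shown for equal weights by Halpern et al.~\cite{halpern2020binary} and Babaioff et al.~\cite{babaioff2021dichotomous}, and Suksompong and Teh~\cite{suksompong2022mwnw} proved that MWNW with suitable tie-breaking is group-strategyproof for all weights.
The latter authors asked which of the advantages of MWNW can be recovered beyond binary valuations.

On the full additive domain, deterministic rules cannot do both tasks.
Amanatidis et al.~\cite{amanatidis2017truthful} showed that no such rule is strategyproof and EF1, even for two agents, and the same is true if one good is replaced by any fixed number of goods \cite{bu2025truthful}.
Bu and Tao~\cite{bu2025truthful} therefore considered randomized rules for which truthful reporting maximizes expected utility, while fairness must hold in \emph{every} outcome.
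With equal weights, they obtained EF1 for two agents, a slightly weaker guarantee for three agents, and envy-freeness up to $O(\sqrt n)$ goods for $n$ agents.
They also showed that Pareto-optimality has to be given up.
Subsequent work has treated the maximin share \cite{babaioff2026truthful,ma2026truthful} and randomly drawn valuations \cite{halpern2026stochastic}.
As far as we know, the $O(\sqrt n)$ bound has not been improved, no analogous bound has been given for unequal weights, and no result rules out a bound of one good when efficiency is not required.

\subsection{Our Contributions}

We consider $n$ agents with arbitrary weights and arbitrary additive valuations over $m$ goods, all of which must be allocated.
Strategyproofness is meant in expectation.
\begin{itemize}
\item First, we construct a strategyproof rule whose every outcome is weakly weighted envy-free up to $O(\log n\log m)$ goods (Theorem~\ref{thm:main}).
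The bound does not depend on the weights or the values.
For equal weights and polynomially many goods, it lowers $O(\sqrt n)$ to $O(\log^2 n)$, and it remains an improvement whenever $\log m=o(\sqrt n/\log n)$.
\item Second, we show that $\Omega(\log n)$ goods are necessary for every rule that, like ours, gives each good to each of $n$ equally entitled agents with probability $O(1/n)$ (Proposition~\ref{prop:barrier}).
\item Third, we determine the optimal number of goods for two agents (Theorem~\ref{thm:two}).
It is one if one weight is an integer multiple of the other, and two otherwise.
Thus, the combination of strategyproofness and WWEF1 that MWNW offers for binary valuations is impossible for additive valuations, even with randomization and with no efficiency requirement.
\end{itemize}

Our rule starts from probabilities proportional to the weights and tilts them toward each agent's choices from a fixed collection of menus.
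Crediting each agent with her own choice and debiting her the average choice is the principle behind competitive scoring rules and weighted-score wagering mechanisms \cite{kilgour2004elicitation,lambert2008self}, which Freeman et al.~\cite{freeman2024equivalence} carried over to divisible goods.
The new ingredient is the design of the menus.
The advantage that they give agent~$i$ over agent~$j$ grows with the squared distance from $i$'s valuation to a valuation that orders the goods as $j$ does.
The same squared distance controls the error that $i$ sees in $j$'s bundle when the probabilities are rounded, so the advantage pays for the error.

\section{Preliminaries}
\label{sec:preliminaries}

Let $N=\{1,\dots,n\}$ be the set of \emph{agents} and $G$ the set of $m$ \emph{goods}, where $n,m\ge2$.
Agent~$i$ has a publicly known \emph{weight} $w_i>0$, normalized so that $\sum_i w_i=1$.
She also has a privately known \emph{valuation} $v_i\in\mathbb{R}_{\ge0}^G$, and her utility for $S\subseteq G$ is $v_i(S)=\sum_{g\in S}v_i(g)$.
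We use the same notation for sums of other vectors.
We write $\one_S$ for the indicator vector of $S$, $\one$ for $\one_G$, and $\|\cdot\|$ for the Euclidean norm.
For a nonnegative vector $v$, let $v^{[t]}$ be its $t$-th largest entry, with $v^{[t]}=0$ for $t>m$.

The \emph{ranking} of agent~$i$ lists the goods in nonincreasing order of $v_i$, with ties broken in a fixed way.
A \emph{prefix} is an initial segment of a ranking.
We will use the following fact repeatedly: a vector in $[0,\beta]^G$ that is nonincreasing along a ranking is a nonnegative combination of the indicator vectors of its prefixes, with coefficients summing to at most $\beta$.

An \emph{allocation} $\mathcal{A}=(A_1,\dots,A_n)$ is a partition of $G$ into possibly empty bundles.
A \emph{fractional allocation} is a matrix $x\in[0,1]^{N\times G}$ whose columns sum to $1$; its $i$-th row is denoted by $x_i$.
We identify allocations with integral fractional allocations.
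A \emph{rule} maps the reported valuations to a lottery over allocations.
The expectation of this lottery is a fractional allocation, whose entries are the \emph{marginals} of the lottery.

\begin{definition}[Strategyproofness]
A rule is \emph{strategyproof} if, for every agent~$i$ and all reports of the other agents, reporting her true valuation $v_i$ maximizes her expected utility $v_i\cdot x_i$.
\end{definition}

\begin{definition}[WWEF$k$]
An allocation $\mathcal{A}$ is \emph{weakly weighted envy-free up to $k$ goods (WWEF$k$)} if for all distinct $i,j\in N$, there is a set $B\subseteq A_j$ with $|B|\le k$ such that
\begin{equation}\label{eq:wwef}
\frac{v_i(A_i)}{w_i}\ \ge\ \frac{v_i(A_j)}{w_j}-\frac{v_i(B)}{\min\{w_i,w_j\}}.
\end{equation}
\end{definition}

In words, $i$'s weighted envy disappears if $B$ is removed from $j$'s bundle, or it disappears if a copy of $B$ is added to $i$'s bundle.
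For $k=1$, this is the notion of Chakraborty et al.~\cite{chakraborty2021weighted}.
With equal weights, \eqref{eq:wwef} reads $v_i(A_i)\ge v_i(A_j\setminus B)$, which is \emph{envy-freeness up to $k$ goods (EF$k$)}.

Strategyproofness depends only on the marginals, so we are free to choose any lottery that has them.
Our first lemma provides a lottery in which each agent's bundle is almost exactly balanced along her own ranking, while other linear functions obey a bound that depends on their variance.
The proof uses ideas from discrepancy theory: the iterated rounding of Beck and Fiala~\cite{beck1981integer}, its combination with concentration due to Bansal~\cite{bansal2019generalization}, and an exponential potential in the style of Levy et al.~\cite{levy2017deterministic}.
We give the proof in full because we need exact marginals together with bounds that hold in every outcome.

\begin{lemma}\label{lem:rounding}
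Let $x$ be a fractional allocation, and let $\mathcal{C}$ be a list of $M\ge1$ matrices in $[-\frac1{16},\frac1{16}]^{N\times G}$.
Set $D=8\lceil\log_2(nm)\rceil$.
Then $x$ is a convex combination of allocations $z$, each of which satisfies
\begin{enumerate}[(a)]
\item $|z_i(P)-x_i(P)|\le D$ for every agent $i$ and every prefix $P$ of her ranking;
\item $c\cdot(z-x)\le 16\sum_{e\in N\times G}c_e^2x_e+\ln M+1$ for every $c\in\mathcal{C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fractional allocation $z$, let $\Phi(z)=\sum_{c\in\mathcal{C}}\exp(F_c(z))$, where
\[
F_c(z)=c\cdot(z-x)+16\sum_e c_e^2\big(z_e(1-z_e)-x_e(1-x_e)\big).
\]
Note that $\Phi(x)=M$.
Call an entry \emph{fractional} if it lies in $(0,1)$, and call the quantities $z_i(P)$ in (a) \emph{prefix sums}.

\begin{description}
\item[Claim] Suppose that a fractional allocation $z^0$ has $q>8$ fractional entries and $\Phi(z^0)\le M$.
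Then $z^0$ is a convex combination of fractional allocations $z$ that have $\Phi(z)\le M$, at most $\max\{q/2,8\}$ fractional entries, and prefix sums within $8$ of those of $z^0$.
\end{description}

To prove the Claim, list the fractional entries of each row of $z^0$ in the order of that agent's ranking.
Cut each list into consecutive \emph{blocks} of eight entries, leaving at most seven entries over.
Let $Z$ be the set of fractional allocations $z$ with $\Phi(z)\le M$ that agree with $z^0$ on all integral entries of $z^0$ and have the same sum as $z^0$ on every block.
Apart from integral entries and whole blocks, a prefix contains at most seven entries.
Hence, every $z\in Z$ has prefix sums within $8$ of those of $z^0$.
The set $Z$ is compact and contains $z^0$, so $z^0$ is a convex combination of extreme points of the convex hull of $Z$, and these points belong to $Z$.

Suppose, for a contradiction, that such an extreme point $z$ has a set $E$ of $q'>\max\{q/2,8\}$ fractional entries.
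We will find a nonzero $d\in\mathbb{R}^E$ such that $z\pm\eta d\in Z$ for small $\eta>0$.
Let
\[
W_c=\exp(F_c(z)),\qquad \gamma^c_e=c_e+16c_e^2(1-2z_e),\qquad \delta_e=\sum_{c\in\mathcal{C}}W_cc_e^2 .
\]
Then $|\gamma^c_e|\le2|c_e|$, and the second derivative of $\Phi$ at $z$ in direction $d$ is
\begin{equation}\label{eq:second}
\sum_{c\in\mathcal{C}}W_c(\gamma^c\cdot d)^2-32\sum_{e\in E}\delta_ed_e^2 .
\end{equation}
Let $E^+=\{e\in E:\delta_e>0\}$; the function $\Phi$ does not depend on the entries in $E\setminus E^+$.
In the variables $(\sqrt{\delta_e}\,d_e)_{e\in E^+}$, the first sum in \eqref{eq:second} is a positive semidefinite form whose diagonal entries are at most $4$.
Its trace is at most $4q'$, so at most $q'/8$ of its eigenvalues are $32$ or more.
We impose the following homogeneous linear conditions on $d$.
\begin{itemize}
\item The vector $(\sqrt{\delta_e}\,d_e)_{e\in E^+}$ is orthogonal to the eigenvectors for these eigenvalues. This takes at most $q'/8$ equations.
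\item Each column of $d$ sums to zero. This takes at most $q'/2$ equations, since a column with a fractional entry has at least two of them.
\item Each block of $d$ sums to zero. This takes at most $q/8<q'/4$ equations.
\item $\nabla\Phi(z)\cdot d=0$. This takes $1<q'/8$ equation.
\end{itemize}
There are fewer than $q'$ equations, so a nonzero solution $d$ exists.
If $d$ vanishes on $E^+$, then $\Phi$ is constant in direction $d$.
Otherwise, the first derivative in direction $d$ is zero and \eqref{eq:second} is negative.
Either way, $z\pm\eta d\in Z$ for small $\eta$.
This contradicts extremality and proves the Claim.

Starting from $x$, at most $\lceil\log_2(nm)\rceil-1$ rounds of the Claim express $x$ as a convex combination of points $z$ that have at most eight fractional entries and $\Phi(z)\le M$.
Each of these satisfies $F_c(z)\le\ln M$, and therefore $c\cdot(z-x)\le16\sum_ec_e^2x_e+\ln M$.
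Finally, assign every good that is still split at random according to its column.
This preserves the marginals, changes each prefix sum by at most $8$, and changes each $c\cdot z$ by at most $1/2$.
\hfill $\square$
\end{proof}

\section{Any Number of Agents}
\label{sec:general}

In this section, we define our rule and establish its guarantees.
Let $T=\lceil\log_2m\rceil$, and call the elements of $\mathcal{S}=\{2,4,\dots,2^T\}$ \emph{scales}.

\begin{definition}[Menus and demands]
The \emph{menu} at scale $s\in\mathcal{S}$ is the convex set
\[
Y_s=\big\{y\in[0,1]^G:\ y(G)\le2s\ \text{ and }\ \|y\|^2\le s\big\}.
\]
The \emph{demand} $y^s(v)$ of a valuation $v$ is the unique vector of smallest norm among the maximizers of $v\cdot y$ over $Y_s$.
\end{definition}

The menus are invariant under permutations of the goods.
By swapping two coordinates, we see that $y^s_g(v)\ge y^s_{g'}(v)$ whenever $v(g)\ge v(g')$; if the two values are equal, this follows from uniqueness.

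The next lemma is the heart of the argument.
It says that an agent strongly prefers her own demands to those of another agent, unless her valuation, with its highest values truncated, is close to one that follows the other agent's ranking.

\begin{lemma}\label{lem:advantage}
Let $v,v'$ be valuations and $r\in\mathcal{S}$.
Let $\alpha=v^{[r/2]}$ and $\beta=v^{[2r]}$, suppose that $\beta>0$, and define $u(g)=\min\{v(g),\beta\}$.
There exists $f\in[0,\beta]^G$ such that $f(g)\ge f(g')$ whenever $v'(g)\ge v'(g')$, and
\[
\sum_{s\in\mathcal{S},\,s\ge r}u\cdot\big(y^s(v)-y^s(v')\big)\ \ge\ \frac{\|u-f\|^2}{80\alpha}-80r\alpha .
\]
\end{lemma}

\begin{proof}
All sums over $s$ in this proof range over the scales $s\ge r$.
For such a scale, write $y=y^s(v)$, $y'=y^s(v')$, and $\Delta^s=y-y'$.
The zero vector satisfies the two constraints defining $Y_s$ strictly.
Hence, there are Lagrange multipliers $\tau_s,\theta_s\ge0$ such that $y$ maximizes $v\cdot z-\tau_sz(G)-\theta_s\|z\|^2/2$ over $z\in[0,1]^G$, and
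\begin{equation}\label{eq:slackness}
y(G)=2s\ \text{ if }\tau_s>0,\qquad \|y\|^2=s\ \text{ if }\theta_s>0 .
\end{equation}
Maximizing each coordinate separately gives
\begin{equation}\label{eq:demand}
\begin{cases}
y_g=0&\text{if }v(g)<\tau_s,\\
\tau_s+\theta_sy_g=v(g)&\text{if }\tau_s\le v(g)\le\tau_s+\theta_s,\\
y_g=1&\text{if }v(g)>\tau_s+\theta_s.
\end{cases}
\end{equation}
In particular, $\tau_s+\theta_sy_g$ is the point of $[\tau_s,\tau_s+\theta_s]$ nearest to $v(g)$.
We proceed in four steps.

\begin{description}
\item[Step 1: Locating the intervals.]
At most $s$ entries of $y$ equal $1$, so at most $s$ goods have value above $\tau_s+\theta_s$.
If $\tau_s>0$, then by \eqref{eq:slackness} and the Cauchy--Schwarz inequality, $y$ has at least $(2s)^2/s=4s$ positive entries, and the corresponding goods have value at least $\tau_s$.
Thus, whether or not $\tau_s>0$,
\begin{equation}\label{eq:window}
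\tau_s\le v^{[4s]}\le v^{[2s]}\le\tau_s+\theta_s .
\end{equation}

\item[Step 2: Bounding their total length.]
Suppose that $\theta_s>0$.
Then
\[
s=\|y\|^2\le s/2+y^{[s/2]}\cdot y(G)\le s/2+2s\,y^{[s/2]},
\]
so $y^{[s/2]}\ge1/4$.
On the other hand, $y(G)\le2s$ implies $y^{[16s]}\le1/8$.
By \eqref{eq:demand}, $y^{[t]}$ is the point of $[0,1]$ nearest to $(v^{[t]}-\tau_s)/\theta_s$ for every $t$.
It follows that $\theta_s\le8(v^{[s/2]}-v^{[16s]})$.
This inequality also holds if $\theta_s=0$.
When we sum it over the scales, at most five positive terms survive the cancellation, so
\begin{equation}\label{eq:theta}
\sum_s\theta_s\le8\cdot5\,v^{[r/2]}=40\alpha .
\end{equation}

\item[Step 3: The advantage at one scale.]
By \eqref{eq:slackness}, both $\tau_s(y(G)-y'(G))$ and $\theta_s(\|y\|^2-\|y'\|^2)$ are nonnegative.
Since $2y\cdot\Delta^s=\|\Delta^s\|^2+\|y\|^2-\|y'\|^2$, we obtain
\[
(\tau_s\one+\theta_sy)\cdot\Delta^s\ge\theta_s\|\Delta^s\|^2/2 .
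\]
Let $\rho_g=u(g)-\tau_s-\theta_sy_g$.
If $\rho_g>0$, then $y_g=1$ by \eqref{eq:demand}, so $\rho_g\Delta^s_g\ge0$.
If $\rho_g<0$ and $v(g)\le\beta$, then $y_g=0$ by \eqref{eq:demand}, so again $\rho_g\Delta^s_g\ge0$.
If $\rho_g<0$ and $v(g)>\beta$, then $u(g)=\beta\ge\tau_s$ by \eqref{eq:window}, so $|\rho_g|\le\theta_s$.
Fewer than $2r$ goods are of this last kind.
Therefore,
\begin{equation}\label{eq:onescale}
u\cdot\Delta^s\ge\theta_s\|\Delta^s\|^2/2-2r\theta_s .
\end{equation}

\item[Step 4: Constructing $f$.]
For a real number $t$, let
\[
\psi_s(t)=\min\big\{\max\{t,v^{[4s]}\},\,v^{[2s]}\big\}-v^{[4s]} .
\]
This function is nondecreasing and $1$-Lipschitz.
The intervals $[v^{[4s]},v^{[2s]}]$ tile $[0,\beta]$, so by \eqref{eq:demand} and \eqref{eq:window},
\[
u(g)=\sum_s\psi_s(v(g))=\sum_s\psi_s\big(\tau_s+\theta_sy^s_g(v)\big).
\]
Define $f(g)=\sum_s\psi_s(\tau_s+\theta_sy^s_g(v'))$.
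Then $f\in[0,\beta]^G$, and $f$ inherits the required monotonicity from the demands of $v'$.
Moreover, $|u(g)-f(g)|\le\sum_s\theta_s|\Delta^s_g|$.
The Cauchy--Schwarz inequality and \eqref{eq:theta} now give
\begin{equation}\label{eq:distance}
\|u-f\|^2\le40\alpha\sum_s\theta_s\|\Delta^s\|^2 .
\end{equation}
\end{description}
The lemma follows by summing \eqref{eq:onescale} over $s$ and applying \eqref{eq:theta} and \eqref{eq:distance}.
\hfill $\square$
\end{proof}

We can now specify the marginals of our rule.
With $D$ as in Lemma~\ref{lem:rounding}, let
\[
\varepsilon=\frac1{1400\,T},\qquad
\lambda=\frac{\varepsilon}{1920},\qquad
\Lambda=\ln(3n^2)+1,\qquad
K=\big\lceil16(2D+\Lambda/\lambda)\big\rceil .
\]
Note that $K=O(\log n\log m)$.
The agents who take part at scale $s$ are those in $N_s=\{i\in N:w_is\ge K\}$; this set does not depend on the reports.
Define
\begin{equation}\label{eq:rule}
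x_i=w_i\bigg(\one+\varepsilon\sum_{s\in\mathcal{S}:\,i\in N_s}\big(y^s(v_i)-\bar y^s\big)\bigg),
\quad\text{where}\quad
\bar y^s=\frac{\sum_{j\in N_s}w_j\,y^s(v_j)}{\sum_{j\in N_s}w_j}.
\end{equation}
At each scale, the weighted deviations from $\bar y^s$ cancel, so $\sum_ix_i=\one$.
Since $\varepsilon T\le1/2$, we also have
\begin{equation}\label{eq:range}
w_i/2\le x_{ig}\le3w_i/2\qquad\text{for all }i\in N\text{ and }g\in G.
\end{equation}
Hence, $x$ is a fractional allocation.
Our main result is that it can always be implemented by a lottery over fair allocations.

\begin{theorem}\label{thm:main}
Under additive valuations and arbitrary weights, there is a strategyproof rule whose every outcome is WWEF$k$, where $k=10K=O(\log n\log m)$.
The rule gives each agent $i$ an expected utility of at least $w_iv_i(G)$.
If the weights are equal, then every outcome is EF$k$ and the lottery is envy-free in expectation.
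\end{theorem}

\begin{proof}
Consider any rule with the marginals \eqref{eq:rule}.
The report of agent~$i$ enters $x_i$ only through her demands.
Her demand at scale $s$ has the coefficient $\varepsilon w_i(1-w_i/\sum_{j\in N_s}w_j)\ge0$ if $i\in N_s$, and zero otherwise.
Reporting $v_i$ gives her a best element of every menu, so the rule is strategyproof.
Since $\bar y^s\in Y_s$, we have $v_i\cdot(y^s(v_i)-\bar y^s)\ge0$, and hence $v_i\cdot x_i\ge w_iv_i(G)$.
With equal weights, all agents take part at the same scales, and $v_i\cdot y^s(v_i)\ge v_i\cdot y^s(v_j)$ implies $v_i\cdot x_i\ge v_i\cdot x_j$.

It remains to write $x$ as a convex combination of WWEF$k$ allocations.
We attach the following objects to each ordered pair $(i,j)$ of distinct agents.
Let $w=\min\{w_i,w_j\}$, and let $r$ be the smallest power of two with $wr\ge K$.
Then $r\ge2$ and
\begin{equation}\label{eq:r}
K\le wr<2K .
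\end{equation}
Let $H$ consist of the first $\min\{2r,m\}$ goods in $i$'s ranking, and let $\alpha=v_i^{[r/2]}$ and $\beta=v_i^{[2r]}$.
Write $v_i=u+h$, where $u(g)=\min\{v_i(g),\beta\}$.
The vector $h$ is nonnegative and vanishes outside $H$.
If $\beta>0$, then $2r\le m$ and so $r\in\mathcal{S}$; in this case, let $f$ be given by Lemma~\ref{lem:advantage} for $v=v_i$ and $v'=v_j$.

For this pair, put into $\mathcal{C}$ the matrices that are zero outside row $j$ and whose row $j$ is
\[
\tfrac1{32}\one_H,\qquad-\tfrac1{32}\one_H,\qquad\text{or, if $\beta>0$,}\quad\tfrac{\lambda}{\alpha}(u-f).
\]
Over all pairs there are at most $3n^2$ matrices, and their entries lie in $[-\frac1{16},\frac1{16}]$.
Our rule returns the lottery that Lemma~\ref{lem:rounding} provides for $x$ and $\mathcal{C}$.

Fix an allocation $\mathcal{A}$ in this lottery and a pair $(i,j)$.
Let $B$ consist of the first $\min\{k,|A_j|\}$ goods of $A_j$ in $i$'s ranking.
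We verify \eqref{eq:wwef} by treating $h$ and $u$ separately.

\begin{description}
\item[Step 1: The high values.]
Let $q=|A_j\cap H|$.
Applying Lemma~\ref{lem:rounding}(b) to the first two matrices gives $|q-x_j(H)|\le x_j(H)/2+32\Lambda$.
We have $32\Lambda\le K/4\le w_jr/4$, so \eqref{eq:range} yields
\begin{equation}\label{eq:count}
q\le5w_jr,\qquad\text{and}\qquad q\ge w_jr/4\ \text{ if }|H|=2r .
\end{equation}
If $q\le k$, then $h(B)=h(A_j)$.
If $q>k$, then $h(B)\ge(k/q)h(A_j)$, and $k/q\ge2K/(w_jr)\ge w/w_j$ by \eqref{eq:count} and \eqref{eq:r}.
In both cases,
\begin{equation}\label{eq:high}
\frac{h(A_j)}{w_j}\le\frac{h(B)}{w}.
\end{equation}
If $\beta=0$, then $v_i=h$, and \eqref{eq:wwef} follows.
Assume from now on that $\beta>0$, so that $|H|=2r$.

\item[Step 2: The truncated values before rounding.]
Both agents take part at all scales $s\ge r$.
At a scale $s<r$, at most one of them does.
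Such a scale contributes at least $-2\varepsilon s\beta$ to $u\cdot(x_i/w_i-x_j/w_j)$, because $0\le u\cdot y\le2s\beta$ for all $y\in Y_s$.
The scales below $r$ sum to less than $r$, and $\beta\le\alpha$.
Lemma~\ref{lem:advantage} therefore gives
\begin{equation}\label{eq:exante}
\frac{u\cdot x_i}{w_i}-\frac{u\cdot x_j}{w_j}\ \ge\ \frac{\varepsilon\|u-f\|^2}{80\alpha}-82\varepsilon r\alpha .
\end{equation}

\item[Step 3: The truncated values after rounding.]
The vector $u$ is nonincreasing along $i$'s ranking, $f$ is nonincreasing along $j$'s ranking, and both lie in $[0,\alpha]^G$.
By Lemma~\ref{lem:rounding}(a),
\[
u(A_i)\ge u\cdot x_i-D\alpha\qquad\text{and}\qquad f(A_j)\le f\cdot x_j+D\alpha .
\]
Lemma~\ref{lem:rounding}(b) for the third matrix, together with \eqref{eq:range}, gives
\[
(u-f)(A_j)\le(u-f)\cdot x_j+\frac{24\lambda w_j\|u-f\|^2}{\alpha}+\frac{\Lambda\alpha}{\lambda}.
\]
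We combine these three inequalities with \eqref{eq:exante}.
Since $24\lambda=\varepsilon/80$, the terms containing $\|u-f\|^2$ cancel, and we are left with
\begin{equation}\label{eq:low}
\frac{u(A_j)}{w_j}-\frac{u(A_i)}{w_i}\ \le\ 82\varepsilon r\alpha+\Big(2D+\frac{\Lambda}{\lambda}\Big)\frac{\alpha}{w}\ \le\ \frac{r\alpha}{8}.
\end{equation}
The last inequality uses $82\varepsilon\le1/16$ and $2D+\Lambda/\lambda\le K/16\le wr/16$.

\item[Step 4: Covering the remaining envy.]
Each of the first $r/2$ goods in $i$'s ranking has $h(g)\ge\alpha-\beta$.
By Lemma~\ref{lem:rounding}(a) and \eqref{eq:range}, agent~$i$ receives at least $w_ir/4-D\ge w_ir/8$ of these goods, where we use $D\le K/32\le w_ir/32$.
Each good in $H$ has $u(g)=\beta$.
By \eqref{eq:count} and \eqref{eq:r}, the set $B$ contains $\min\{k,q\}\ge wr/8$ goods of $H$.
Hence,
\begin{equation}\label{eq:credit}
\frac{h(A_i)}{w_i}+\frac{u(B)}{w}\ \ge\ \frac{r(\alpha-\beta)}{8}+\frac{r\beta}{8}\ =\ \frac{r\alpha}{8}.
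\end{equation}
\end{description}
Applying \eqref{eq:high}, \eqref{eq:low}, and \eqref{eq:credit} in this order, we conclude that
\[
\frac{v_i(A_j)}{w_j}-\frac{v_i(B)}{w}
\le\frac{u(A_j)}{w_j}-\frac{u(B)}{w}
\le\frac{u(A_i)}{w_i}+\frac{r\alpha}{8}-\frac{u(B)}{w}
\le\frac{v_i(A_i)}{w_i},
\]
as required.
\hfill $\square$
\end{proof}

With equal weights, all marginals of our rule are at most $3/(2n)$.
We next show that any bound of this order forces a logarithmic number of goods, regardless of incentives.
In particular, a strategyproof EF1 rule for many agents would have to move far away from equal division.

\begin{proposition}\label{prop:barrier}
Fix $C\ge1$.
For all sufficiently large $n$, there is an instance with equal weights, binary valuations, and $O(n\log n)$ goods in which a lottery over EF$k$ allocations can have all marginals at most $C/n$ only if $k=\Omega(\log n)$.
\end{proposition}

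\begin{proof}
Let $p=1/(16C)$, $L=\lfloor\ln n/(2\ln(1/p))\rfloor$, and $m=2Ln$.
Independently set each $v_i(g)$ to $1$ with probability $p$ and to $0$ otherwise.

Fix an allocation.
Since $\sum_j\lfloor|A_j|/L\rfloor\ge n$, we can choose $n$ disjoint sets of $L$ goods, each contained in a single bundle.
The probability that a given agent values none of these sets at $L$ is $(1-p^L)^n\le e^{-\sqrt n}$.
The probability that this happens to at least $n/2$ agents is at most $2^ne^{-n^{3/2}/2}$.
There are only $n^m=e^{O(n\log^2n)}$ allocations.
Hence, with probability tending to $1$, in every allocation at least $n/2$ agents value some bundle at $L$ or more.
By Markov's inequality, we also have $\sum_iv_i(G)\le2pnm$ with probability at least $1/2$.

Take an instance with both properties.
In every EF$k$ allocation, the utilities sum to at least $n(L-k)/2$.
If all marginals are at most $C/n$, the expected utilities sum to at most $2Cpm=nL/4$.
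It follows that $k\ge L/2$.
\hfill $\square$
\end{proof}

\section{Two Agents}
\label{sec:two}

We now show that the number $k$ in Theorem~\ref{thm:main} cannot in general be lowered to one.
Throughout this section, $n=2$, and we consider rules whose marginals are Borel measurable functions of the reports.

Write $x(a,b)\in[0,1]^G$ for the marginals of agent~$1$ when she reports $a$ and agent~$2$ reports $b$.
As agent~$2$ receives all other goods, strategyproofness says that
\begin{equation}\label{eq:sp}
a\cdot x(a,b)\ge a\cdot x(a',b)\qquad\text{and}\qquad b\cdot x(a,b)\le b\cdot x(a,b')
\end{equation}
for all valuations $a,a',b,b'$.
Let $\varphi(a)=a\cdot x(a,a)$, and let $p_t$ be the average of $\varphi(\one_S)/t$ over all sets $S$ of $t$ goods.
Thus, $p_t$ is the expected fraction of the valued goods that agent~$1$ receives when both agents value the same $t$ goods.

For most weights, fairness forces $p_t$ to oscillate.
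The following lemma shows that strategyproofness limits the total oscillation.
Its proof compares mixed partial derivatives, as in the differential approach of Laffont and Maskin~\cite{laffont1980differential} to mechanisms with money.

\begin{lemma}\label{lem:variation}
Every strategyproof rule for two agents satisfies $\sum_{t=1}^{m-2}|p_t-p_{t+1}|\le2$.
\end{lemma}

\begin{proof}
Replace $x(a,b)$ by the average of $Q^\top x(Qa,Qb)$ over all permutation matrices $Q$.
This preserves \eqref{eq:sp} and the numbers $p_t$, so we may assume that $x$ is \emph{neutral}, that is, $x(Qa,Qb)=Qx(a,b)$.
Then $p_t=\varphi(e_t)/t$, where $e_t$ is the indicator vector of the first $t$ goods in a fixed order.
The function $\varphi$ is continuous, because \eqref{eq:sp} implies
\[
\varphi(a)\le a\cdot x(a,a')\le a'\cdot x(a,a')+\|a-a'\|_1\le\varphi(a')+\|a-a'\|_1 .
\]

\begin{description}
\item[Step 1: Smoothing.]
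Fix $\eta\in(0,1/m)$.
Let $L=I+E$, where the entries of the $m\times m$ matrix $E$ are independent and have a common smooth density supported in $[\eta/2,\eta]$.
Let $\Gamma$ be the set of $a\in\mathbb{R}^G$ such that $La$ is strictly positive for every $L$ in the support.
This is an open convex cone that contains all nonzero valuations.
For $a,b\in\Gamma$, define
\[
X(a,b)=\mathbb{E}\big[L^\top x(La,Lb)\big].
\]
Since $a\cdot L^\top z=(La)\cdot z$, the map $X$ satisfies \eqref{eq:sp} on $\Gamma$.
It is neutral, because $QLQ^\top$ has the same distribution as $L$.
Its entries lie in $[0,1+m\eta]\subseteq[0,2]$.

Moreover, $X$ is smooth near every linearly independent pair $(a_0,b_0)$.
To see this, extend $a_0,b_0$ to a basis.
Let $R$ be the matrix that sends $a_0$ to $a$ and $b_0$ to $b$ and fixes the other basis vectors.
Near $(a_0,b_0)$, it is invertible and depends smoothly on $(a,b)$.
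If $\pi$ denotes the density of $L$, the substitution $L'=LR$ gives
\[
X(a,b)=|\det R|^{-m}\int(L'R^{-1})^\top x(L'a_0,L'b_0)\,\pi(L'R^{-1})\,dL'.
\]
This can be differentiated under the integral any number of times, as $x$ is bounded and $\pi$ is smooth with compact support.

\item[Step 2: A monotone map.]
Consider linearly independent $a,b\in\Gamma$, and let $J_1$ and $J_2$ be the Jacobians of $X$ with respect to $a$ and $b$.
By \eqref{eq:sp}, $X$ is the gradient in $a$ of the convex function $a\cdot X(a,b)=\max_{a'}a\cdot X(a',b)$.
Hence, $J_1$ is symmetric and $a^\top J_1=0$.
In the same way, $X$ is the gradient in $b$ of the concave function $b\cdot X(a,b)$, so $J_2$ is symmetric and negative semidefinite, and $b^\top J_2=0$.

Let $\Theta_{gh\ell}=\partial^2X_g/\partial a_h\partial b_\ell$.
This array is symmetric in $g,h$ and in $g,\ell$, and therefore in all three indices.
Differentiating $a^\top J_1=0$ with respect to $b$ and $b^\top J_2=0$ with respect to $a$, and using this symmetry, we find that
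\[
\sum_\ell\Theta_{gh\ell}\,a_\ell=\sum_\ell\Theta_{gh\ell}\,b_\ell=0 .
\]
In other words, $J_1(a,b)$ does not change when $b$ moves within the plane spanned by $a$ and $b$, as long as $b$ stays in $\Gamma$ and independent of $a$.

Now let $\delta>0$, and let $a\in\Gamma$ be independent of $\one$.
Moving $b$ along the segment from $\one$ to $a+\delta\one$ shows that $J_1(a,\one)=J_1(a,a+\delta\one)$.
Consequently, the map
\[
F_\delta(a)=X(a,\one)-X(a,a+\delta\one)
\]
has the positive semidefinite Jacobian $-J_2(a,a+\delta\one)$ at every such $a$.
For $1\le t\le m-2$ and $\rho\in(0,1)$, every point of the segment from $\rho e_{t+1}$ to $e_t$ is a nonzero valuation with a zero entry, and is thus independent of $\one$.
Integrating along this segment gives
\begin{equation}\label{eq:monotone}
(e_t-\rho e_{t+1})\cdot\big(F_\delta(e_t)-F_\delta(\rho e_{t+1})\big)\ge0 .
\end{equation}

\item[Step 3: Two monotone sequences.]
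For $1\le t\le m-1$, define
\[
\sigma_t=\frac{e_t\cdot X(e_t,\one)}{t}\qquad\text{and}\qquad\gamma_t=\frac{e_t\cdot X(e_t,e_t)}{t}.
\]
By \eqref{eq:sp}, $0\le\gamma_t\le\sigma_t\le1+m\eta$.
By neutrality, the first $t+1$ entries of $X(e_{t+1},\one)$ all equal $\sigma_{t+1}$.
So $t\sigma_t\ge e_t\cdot X(e_{t+1},\one)=t\sigma_{t+1}$, and $(\sigma_t)$ is nonincreasing.

We claim that $(\sigma_t-\gamma_t)$ is also nonincreasing.
Let $\mu>0$.
The first inequality in \eqref{eq:sp} shows that $e_t\cdot X(\mu e_t,b)=e_t\cdot X(e_t,b)$ for all $b$.
For $b=\mu e_t+\delta\one$, the second inequality, applied once to $e_t$ and once to $b$, shows that
\[
0\le e_t\cdot X(e_t,b)-e_t\cdot X(e_t,e_t)\le2m\delta/\mu .
\]
Hence, $e_t\cdot F_\delta(\mu e_t)$ is within $2m\delta/\mu$ of $t(\sigma_t-\gamma_t)$.
Take $\delta=\rho^2$ and let $\rho\to0$.
Then $e_t\cdot F_\delta(e_t)$ tends to $t(\sigma_t-\gamma_t)$.
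The first $t+1$ entries of $F_\delta(\rho e_{t+1})$ are equal by neutrality, so each tends to $\sigma_{t+1}-\gamma_{t+1}$.
As $F_\delta$ is uniformly bounded, the claim follows from \eqref{eq:monotone}.
\end{description}
We have written $(\gamma_t)$ as the difference of two nonincreasing sequences with values in $[0,1+m\eta]$.
Therefore, $\sum_{t=1}^{m-2}|\gamma_t-\gamma_{t+1}|\le2(1+m\eta)$.
Finally, $\gamma_t=\mathbb{E}[\varphi(Le_t)]/t$ tends to $p_t$ as $\eta\to0$, by the continuity of $\varphi$.
\hfill $\square$
\end{proof}

We can now settle the case of two agents.
The positive part of the next theorem is a standard application of a decomposition result of Budish et al.~\cite{budish2013designing}.
It is due to Bu and Tao~\cite{bu2025truthful} for equal weights, and similar decompositions have been used with unequal weights \cite{aziz2023best,hoefer2024best}.
The new part is the impossibility.

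\begin{theorem}\label{thm:two}
Consider two agents with additive valuations and weights $w_1\le w_2$.
\begin{enumerate}[(a)]
\item For every $m$, there is a strategyproof rule whose every outcome is WWEF$2$. If $w_2/w_1$ is an integer, every outcome is WWEF$1$.
\item If $w_2/w_1$ is not an integer, then for all sufficiently large $m$, no strategyproof rule returns only WWEF$1$ allocations. This holds even if WWEF$1$ is required only when both agents report the same binary valuation.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $w_1+w_2=1$, the ratio $w_2/w_1$ is an integer exactly when $1/w_1$ is.
If agent~$1$ receives $q$ goods out of a set of $t$ goods, then
\begin{equation}\label{eq:imbalance}
\left|\frac{q}{w_1}-\frac{t-q}{w_2}\right|=\frac{|q-w_1t|}{w_1w_2}.
\end{equation}

(a) Given two laminar families of subsets of $G$, every vector in $[0,1]^G$ is a convex combination of $0/1$ vectors in which the sum over each set of either family is the floor or the ceiling of the original sum \cite{budish2013designing}.
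Apply this to the vector $w_1\one$ and the prefixes of the two rankings, and let the resulting $0/1$ vectors describe $A_1$.
The marginals do not depend on the reports, so the rule is strategyproof.

For a prefix $P$ of either ranking, with $t=|P|$ and $q=|A_1\cap P|$, we have $|q-w_1t|<1\le2w_2$.
If $1/w_1$ is an integer, then $q-w_1t$ is an integer multiple of $w_1$, so $|q-w_1t|\le1-w_1=w_2$.
Thus, \eqref{eq:imbalance} is at most $k/w_1$, where $k=1$ in the latter case and $k=2$ otherwise.
Let $\{i,j\}=\{1,2\}$, and let $B$ consist of the first $\min\{k,|A_j|\}$ goods of $A_j$ in $i$'s ranking.
For every prefix $P$ of this ranking,
\[
\frac{|A_j\cap P|}{w_j}-\frac{|A_i\cap P|}{w_i}\le\frac{\min\{k,|A_j\cap P|\}}{w_1}=\frac{|B\cap P|}{w_1}.
\]
Writing $v_i$ as a nonnegative combination of the vectors $\one_P$ yields \eqref{eq:wwef}.

(b) Suppose that such a rule exists.
If both agents report $\one_S$, then by \eqref{eq:imbalance}, WWEF$1$ requires that the number of goods of $S$ given to agent~$1$ be within $w_2$ of $w_1|S|$.

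Let $\ell$ be a positive integer such that $\ell/w_1$ is not an integer.
Put $t=\lceil\ell/w_1\rceil$, so that $w_1(t-1)<\ell<w_1t$, and suppose that $t\le m-1$.
When $|S|=t$, agent~$1$ receives at most $w_1t+w_2=w_1(t-1)+1<\ell+1$ goods of $S$.
When $|S|=t-1$, she receives at least $w_1(t-1)-w_2=w_1t-1>\ell-1$ goods of $S$.
These numbers of goods are integers in every outcome, so
\[
p_{t-1}-p_t\ \ge\ \frac{\ell}{t-1}-\frac{\ell}{t}\ >\ \frac{w_1}{t}\ \ge\ \frac{w_1^2}{2\ell}.
\]
Different values of $\ell$ give different values of $t$.
Since $1/w_1$ is not an integer, at least one of any two consecutive positive integers can serve as $\ell$.
The sum of $w_1^2/(2\ell)$ over these $\ell$ therefore diverges, which contradicts Lemma~\ref{lem:variation} when $m$ is large enough.
\hfill $\square$
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have examined what becomes of strategyproofness and weighted envy-freeness when binary valuations are replaced by additive ones.
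The guarantee of one good that MWNW provides in the binary case is lost, already for two agents with weights in the ratio $2:3$, and randomization does not restore it.
A guarantee of $O(\log n\log m)$ goods, however, is available for every number of agents and every choice of weights.

Our results do not determine the optimal bound for more than two agents, and several questions remain.
\begin{itemize}
\item Is there a strategyproof EF1 rule for three or more agents with equal weights?
Lemma~\ref{lem:variation} uses the fact that whatever one agent gains, the other loses, so it does not apply directly.
In view of Proposition~\ref{prop:barrier}, even a constant bound for all $n$ would require marginals quite different from ours.
\item The factor $\log m$ in Theorem~\ref{thm:main} arises mainly because the available probability is shared among $\lceil\log_2m\rceil$ scales.
For equal weights and exponentially many goods, the $O(\sqrt n)$ bound of Bu and Tao~\cite{bu2025truthful} remains the better one.
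It would be interesting to obtain a bound that is polylogarithmic in $n$ and independent of $m$.
\item The marginals of our rule are explicit, but our proof of Lemma~\ref{lem:rounding} only shows that a suitable lottery exists.
We make no claim about the time needed to sample from it, and our constants are large.
A practical version of the rule would have to address both points.
\item For binary valuations, MWNW is also group-strategyproof, resource-monotone, and population-monotone \cite{suksompong2022mwnw}.
We do not know how small the envy can be made for additive valuations if these properties are required in expectation.
\end{itemize}

\end{document}
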